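\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\eps}{\epsilon}
\newcommand{\cc}{\mathfrak c}
\newcommand{\ee}{\mathfrak e}
\newcommand{\EE}{\mathcal E}
\newcommand{\KK}{\mathcal K}
\newcommand{\PP}{\mathcal P}
\newcommand{\one}{\mathbf 1}

\title{The range of validity of the Pokrovsky--Talapov law\\ in a non-integrable dimer model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Giuliani, Mastropietro, Renzi and Toninelli recently established the Pokrovsky--Talapov law for honeycomb dimers with a plaquette interaction of sufficiently small strength $\lambda$. We prove that the law holds for every $\lambda<\lambda_c=0.2302\ldots$, where $e^{\lambda_c}$ is a root of $w^3-5w^2-8w+16$, and that this interval is maximal: at $\lambda_c$ the singularity $\eps^{3/2}$ of the free energy is replaced by $\eps^{3/2}\sqrt{\log(1/\eps)}$. Below $\lambda_c$ the interaction shifts the transition by exactly $2\lambda$ and does not change the amplitude of the singularity. We also compute the next two terms of the free energy and the next term of the dimer density. The proof is non-perturbative. It combines an approximate eigenfunction of the transfer matrix, of excluded-volume type, with a priori bounds obtained by removing a few paths from the system.
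\end{abstract}

\section{Introduction}

The equilibrium shape of a crystal consists of flat facets and rounded parts. The Pokrovsky--Talapov (PT) law \cite{PT} describes how they meet: at distance $\eps$ from the edge of a facet, the surface has left the plane of the facet by an amount of order $\eps^{3/2}$. Equivalently, the free energy has an $\eps^{3/2}$ singularity at the boundary of a frozen phase. The physical explanation is that, near the facet, the level lines form a dilute gas of paths whose dominant interaction is the prohibition to cross \cite{Fi}. The law can be read off from the exact solution of planar dimer models \cite{KOS}, and from the Bethe ansatz for the five-vertex model \cite{HWKK}.

For a non-integrable dimer model, the PT law was proved by Giuliani, Mastropietro, Renzi and Toninelli \cite{GMRT}. They use a fermionic renormalization group, which needs a small coupling constant $\lambda$. It produces the transition point and the amplitude of the singularity as convergent power series in $\lambda$.

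Their theorem raises three questions. How far in $\lambda$ does the law extend, and what replaces it at the end of that range? What are the sums of the two series? What is the first correction to the law? In this paper we answer these questions for the model of \cite{GMRT}. The small parameter in our analysis is the density of the level lines, and no expansion in $\lambda$ is made.

\subsection{Model and results}

Let $L$ be even. The periodic hexagonal graph has a white vertex $\mathrm w_{\bf x}$ and a black vertex $\mathrm b_{\bf x}$ for each ${\bf x}\in\mathbb Z_L^2$. Its edges $\{\mathrm w_{\bf x},\mathrm b_{{\bf x}+e}\}$ are of type $A$, $B$, $C$ for $e=(0,0),(1,0),(0,1)$, respectively. As in \cite{GMRT}, we add the edges $\{\mathrm w_{\bf x},\mathrm w_{{\bf x}+(-1,1)}\}$ and $\{\mathrm b_{\bf x},\mathrm b_{{\bf x}+(-1,1)}\}$, of type $m$, which serve there as a regulator. A perfect matching with $N_s$ dimers of type $s$ has weight
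\begin{equation}\label{eq:model}
(e^\varepsilon/2)^{N_B+N_C}\,m^{N_m}\,e^{\lambda V},
\end{equation}
where $V$ is the number of pairs of dimers lying on opposite sides of a hexagon. Let $F_{\varepsilon,\lambda,L,m}$ be $L^{-2}$ times the logarithm of the partition function. The common density of the $B$ and of the $C$ dimers is $\rho_{\varepsilon,\lambda,L,m}=\frac12\partial_\varepsilon F_{\varepsilon,\lambda,L,m}$.

We write $F_{\varepsilon,\lambda}$ and $\rho_{\varepsilon,\lambda}$ for \emph{any} limit points of these quantities as $L\to\infty$ and then $m\to0^+$, or as $L\to\infty$ with $m=0$. Our estimates are uniform in this choice.

\medskip
{\it Small coupling.} By \cite[Theorem 1]{GMRT}, there are analytic functions $\varepsilon_0(\lambda)=2\lambda+O(\lambda^2)$ and $A(\lambda)=1+O(\lambda^2)$ such that, for $|\lambda|$ small and every $\theta\in(0,1/2)$,
\begin{equation}\label{eq:GMRT}
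F_{\varepsilon_0+\eps,\lambda}=\lambda+\one_{\eps\ge0}\frac{4\sqrt2}{3\pi}A(\lambda)\eps^{3/2}(1+O(\eps^\theta)),\qquad
\rho_{\varepsilon_0+\eps,\lambda}=\one_{\eps\ge0}\frac{\sqrt{2\eps}}{\pi}A(\lambda)(1+O(\eps^\theta)).
\end{equation}

{\it Arbitrary coupling.} Put $w=e^\lambda$. The polynomial $w^3-5w^2-8w+16$ has a single root $w_c=1.2588\ldots$ in $(0,2)$. Let $\lambda_c=\log w_c$ and, for $\lambda<\lambda_c$,
\begin{equation}\label{eq:a}
a=\frac{2(w-1)(w-4)(w+2)}{w^3-5w^2-8w+16}.
\end{equation}

\begin{theorem}\label{th:main}
\begin{enumerate}
\item[(i)] If $\lambda\le\lambda_c$ and $\eps\le0$, then $F_{2\lambda+\eps,\lambda}=\lambda$ and $\rho_{2\lambda+\eps,\lambda}=0$.
\item[(ii)] If $\lambda<\lambda_c$, then for every $\eta>0$, as $\eps\to0^+$,
\begin{align}
F_{2\lambda+\eps,\lambda}&=\lambda+\frac{4\sqrt2}{3\pi}\eps^{3/2}\Big[1-\frac{2\sqrt2\,a}{\pi}\eps^{1/2}+\Big(\frac{28a^2}{3\pi^2}-\frac1{10}\Big)\eps+O(\eps^{3/2-\eta})\Big],\label{eq:F}\\
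\rho_{2\lambda+\eps,\lambda}&=\frac{\sqrt{2\eps}}{\pi}\Big[1-\frac{8\sqrt2\,a}{3\pi}\eps^{1/2}+O(\eps^{3/4-\eta})\Big].\label{eq:rho}
\end{align}
\item[(iii)] If $\lambda=\lambda_c$, then as $\eps\to0^+$,
\begin{equation}\label{eq:crit}
F_{2\lambda+\eps,\lambda}-\lambda\asymp\eps^{3/2}\sqrt{\log(1/\eps)},\qquad \rho_{2\lambda+\eps,\lambda}\asymp\sqrt{\eps\log(1/\eps)}.
\end{equation}
\item[(iv)] If $\lambda>\lambda_c$, then $F_{\varepsilon,\lambda}>\lambda$ for some $\varepsilon<2\lambda$. If $e^\lambda\ge(1+\sqrt5)/2$, then $F_{\varepsilon,\lambda}=\lambda+(\varepsilon-\log2)_+$ for all $\varepsilon$, so that the transition is of first order.
\end{enumerate}
\end{theorem}

\begin{remark}
We compare the theorem with \eqref{eq:GMRT}.
\begin{enumerate}
\item The smallness assumption is replaced by $\lambda\in(-\infty,\lambda_c)$. By (iii), this is the largest interval containing $0$ on which the PT law holds.
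\item The two series are trivial: $\varepsilon_0(\lambda)=2\lambda$ and $A(\lambda)=1$ identically. Moreover, the frozen phase ends at $2\lambda$ if and only if $\lambda\le\lambda_c$.
\item Both formulas in \eqref{eq:GMRT} hold with $\theta=1/2$. For $\lambda\ne0$ they hold with no larger exponent, because $a\neq0$.
\item The theorem of \cite{GMRT} also gives, for small $\lambda$, the existence of the limits and their smoothness in $\lambda$ and in $\eps\ne0$. We neither use nor extend those statements.
\end{enumerate}
\end{remark}

\subsubsection{Origin of the expansion}

The number $a$ is the scattering length of two level lines: at large distance they behave as non-interacting, non-crossing lines of thickness $a$, which is negative for $\lambda>0$. The pressure of lines of zero thickness at chemical potential $\mu\ge0$ is
\begin{equation}\label{eq:P0}
P_0(\mu)=\int_{-1/2}^{1/2}(\mu+\log\cos\pi k)_+\,dk=\frac{4\sqrt2}{3\pi}\mu^{3/2}\Big(1-\frac\mu{10}+O(\mu^2)\Big).
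\end{equation}
A thickness $a$ adds $a$ times the pressure to the chemical potential. For small $\eps>0$ we therefore set
\begin{equation}\label{eq:Pa}
P_a(\eps)=P_0(\mu),\qquad\text{where $\mu$ is the small solution of}\quad \mu+aP_0(\mu)=\eps .
\end{equation}
What we prove for $\lambda<\lambda_c$ is
\begin{equation}\label{eq:rod}
F_{2\lambda+\eps,\lambda}=\lambda+P_a(\eps)+O(\eps^{3-\eta}).
\end{equation}

\subsubsection{Connection with dilute quantum gases and vicinal surfaces}

Formula \eqref{eq:Pa} is the analogue of Girardeau's energy of hard rods \cite{Gi}. Agerskov, Reuvers and Solovej \cite{ARS} proved that its first two terms are universal for one-dimensional quantum gases with repulsive potentials, and they listed the third term as an open problem. Their proof uses a local self-adjoint Hamiltonian and a non-negative potential. Here the interaction may be attractive, and it couples consecutive time steps, so that the one-step transfer operator is not symmetric.

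At $\lambda_c$ the scattering length diverges. That two-line binding leads to a tricritical point of a stepped surface was argued in \cite{Bh,La}. Heuristically, the lines then behave as bosons with a three-body repulsion, whose energy is known from perturbation theory to contain a logarithm \cite{Pa}. This explains \eqref{eq:crit}.

\subsubsection{Perspectives}

We expect the transition to be of first order for all $\lambda>\lambda_c$. We do not prove this in the window $\lambda_c<\lambda<\log\frac{1+\sqrt5}2=0.4812\ldots$, where one has to exclude a dilute gas of finite bunches of lines, as found in other models \cite{SZS}. Like \cite[Theorem 1]{GMRT}, our theorem concerns equal weights for the $B$ and $C$ dimers. The resulting time-reversal symmetry is used in the proof.

\subsection{Organization of the work}

Section \ref{sec:paths} bounds the free energy by norms of finite matrices. Section \ref{sec:two} solves the two-body problem and identifies the frozen phase. Section \ref{sec:trial} introduces the approximate eigenfunction. The two halves of \eqref{eq:rod} are proved in Sections \ref{sec:upper} and \ref{sec:lower}, and Section \ref{sec:end} completes the proof. The four propositions stated on the way are proved in Appendices \ref{app:W}--\ref{app:crit}.

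\section{Proof of Theorem \ref{th:main}}

Throughout, $\varepsilon=2\lambda+\eps$. The constants $c,C>0$ may depend on $\lambda$ and $\eta$, and are locally uniform in $\eps$. Norms are $\ell^2$ norms, and $E$ denotes the average over independent uniform signs $s_i=\pm1$. Since the partition function increases with $m$, every limit point $F_{\varepsilon,\lambda}$ lies between
\[
F^-(\eps)=\liminf_{L\to\infty}F_{\varepsilon,\lambda,L,0}\qquad\text{and}\qquad F^+(\eps)=\lim_{m\to0^+}\limsup_{L\to\infty}F_{\varepsilon,\lambda,L,m}.
\]

\subsection{Path representation}\label{sec:paths}

Let first $m=0$. Call a site ${\bf x}$ occupied if its $A$ edge is not a dimer, and give it time ${\bf x}_1+{\bf x}_2$ and position $({\bf x}_2-{\bf x}_1)/2$. The $B$ and $C$ dimers link the occupied sites into disjoint paths. We view them as trajectories of particles making steps $s/2$, with $s=\pm1$. Two particles at distance one form a \emph{contact}. The contact is \emph{persistent} if its two incoming and two outgoing steps are all equal.

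Each hexagon lies between two simultaneous sites at distance one. It carries two $A$ dimers exactly when both sites are empty. It carries two $B$ or two $C$ dimers exactly when the sites form a persistent contact. By inclusion-exclusion,
\[
V=L^2-2(N_B+N_C)+\#\{\text{contacts}\}+\#\{\text{persistent contacts}\}.
\]
After dividing \eqref{eq:model} by $e^{\lambda L^2}$, each step thus has weight $e^\eps/2$, and each contact has weight $w$, or $w^2$ if it is persistent. The empty configuration shows that $F^-\ge\lambda$.

We consider $N$ labelled particles, either in increasing order on the line or in cyclic order on a ring of integer length $\ell$. The gaps are $g_i=x_{i+1}-x_i\ge1$. We set $D_i=g_i+g_{i+1}$ and denote by $\cc$ the number of contacts. A trajectory $\gamma=(\gamma_0,\dots,\gamma_n)$ is given the weight $\omega(\gamma)$ equal to $2^{-Nn}$ times the weights of its contacts at times $1,\dots,n-1$. This weight is invariant under time reversal. Ignoring the contacts of one gap turns a trajectory on the ring into one on the line, and changes $\omega$ by a factor at most $C^n$. We call this \emph{opening the ring}.

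For even $n$ and $\bar w=\max(1,w)$, define on the ring
\[
K_N(x,x')=\bar w^{\cc(x)+\cc(x')}\sum_{\gamma_0=x,\,\gamma_n=x'}\omega(\gamma),\qquad \Lambda=\max_{0\le N\le\ell}e^{\eps nN}\|K_N\|,
\]
with $K_0=1$. Let $K_N^\circ$ be the part of $K_N$ coming from trajectories that have no contact at times $0$ and $n$ and stay at distance at least $1$ from the origin. These matrices are symmetric, so their norms are at most their largest row sums.

\begin{lemma}\label{lem:glue}
For all $N$, $\ell$ and even $n$,
\[
\frac{\eps nN+\log\|K_N^\circ\|}{n\ell}\le F^-(\eps)-\lambda\le F^+(\eps)-\lambda\le\frac{\log\Lambda+Cn^2}{n\ell}.
\]
\end{lemma}

\begin{proof}
In time and position the torus has periods $(L,\pm L/2)$. Hence $[0,2L)\times[0,L/2)$ is a fundamental domain, periodic in time. Place $\lfloor L/2\ell\rfloor-1$ strips of width $\ell$ in it, and let $p$ be the largest even integer with $pn\le2L$. In each strip, concatenate $p$ trajectories counted by $K_N^\circ$ into a closed loop. During the remaining time let all particles step alternately up and down. There are no contacts between strips. Up to a factor independent of $L$, each strip contributes $e^{\eps npN}\operatorname{Tr}(K_N^\circ)^p\ge(e^{\eps nN}\|K_N^\circ\|)^p$. This gives the first inequality.

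For the last one, tile the domain, up to $O(L)$ sites, with boxes of duration $pn$ and width $\ell$, where $p$ is now fixed. Drop the interaction between boxes and sum independently over the restrictions of the matching to each box. Restrictions containing a dimer of type $m$ contribute $O(m)$. The others are families of disjoint paths with endpoints on the boundary of the box. If $Z_p$ is their total weight, then $F^+-\lambda\le[\log Z_p+C(pn+\ell)]/(pn\ell)$.

Divide the box into $p$ cells of duration $n$, and in each cell erase the paths touching the two lateral sides. These paths lie within distance $n$ of the sides. So they can be restored in at most $e^{Cn^2}$ ways, and they affect the weight by a factor at most $e^{Cn^2}$. What remains in a cell is a trajectory on the ring. Its final configuration agrees with the initial one of the next cell, except within distance $n$ of the sides. The $0$--$1$ matrix expressing this agreement has norm at most $e^{Cn}$. Forgetting the labels does not change $\|K_N\|$, which is the growth rate of the sum of the entries of the powers of $K_N$. Therefore $Z_p\le2^\ell(e^{Cn^2}\Lambda)^p$, and we let $p\to\infty$.
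\end{proof}

\subsection{The two-body problem and the frozen phase}\label{sec:two}

Because of persistent contacts, the state of a gap is a pair $z=(g,\sigma)$. Here $\sigma=\pm1$ if $g=1$ and both particles have just made a step of sign $\sigma$, and $\sigma=0$ otherwise. If the lower and upper particles make the steps $s$ and $s'$, the new state $z'$ and the weight $J$ of the move are
\[
g'=g+\frac{s'-s}2,\quad \sigma'=\one_{g=1}\frac{s+s'}2,\qquad
J_z(s,s')=\begin{cases}1&\text{if }g\ge2,\\ w^{1+\one_{s=s'=\sigma}}\,\one_{s\le s'}&\text{if }g=1.\end{cases}
\]
Moves with $J>0$ are called allowed. The transfer operator is $T\Phi(z)=E[\prod_iJ_{z_i}(s_i,s_{i+1})\Phi(z')]$, where $z=(z_i)$ now lists all the gaps. For a single gap we denote it by $T_2$.

For $w<2$, set
\[
\beta=\frac{w(w-1)}4,\qquad \chi=\frac1{1-\beta},\qquad\kappa=\chi-1,\qquad \vartheta=\frac4w-2\chi=1+\frac{w^3-5w^2-8w+16}{w(4+w-w^2)}.
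\]
Given a function $u(g)$, let $\hat u(g,\sigma)=\chi^{|\sigma|}u(g)$. Direct substitution gives
\begin{equation}\label{eq:T2}
T_2\hat u(z)=\begin{cases}\frac14\big(u(g-1)+2u(g)+u(g+1)\big)&\text{if }g\ge2,\\[2pt] \hat u(z)+\frac w4\big(u(2)-\vartheta u(1)\big)&\text{if }g=1.\end{cases}
\end{equation}
Assume from now on that $\lambda\le\lambda_c$. Then $\vartheta\ge1$, $|\kappa|<1/10$ and $|w-1|\chi<1$. If $\lambda<\lambda_c$, then $b:=1-a=1/(\vartheta-1)>0$, and we put $\phi=\hat u$ with $u(g)=g-a$. If $\lambda=\lambda_c$, we put $\phi=\hat1$. In both cases $T_2\phi=\phi$, so $M_z(s,s')=J_z(s,s')\phi(z')/\phi(z)$ has average $1$. Since $E[\sigma'M_z]=\beta\sigma$, we have
\begin{equation}\label{eq:corr}
E\big[M_z\cdot((1+\kappa)\sigma'-\kappa\sigma)\big]=0.
\end{equation}

The next inequality is the reason why many particles cannot bind before two of them do.

\begin{lemma}\label{lem:neg}
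On the line, if the functions $u_i$ are positive and non-decreasing, then $T\prod_i\hat u_i(z_i)\le\prod_iT_2\hat u_i(z_i)$.
\end{lemma}

\begin{proof}
Call a function $M(s,s')\ge0$ \emph{outward} if
\[
M(+,+)\ge M(+,-)\qquad\text{and}\qquad E[sM]\le0\le E[s'M].
\]
Let $M$ be outward and let $v(s)$ be non-negative and non-decreasing. Then $v$ is a non-negative combination of $1$ and $\one_{s=+}$. Hence $\tilde v(s')=E_s[v(s)M(s,s')]$ is non-negative and non-decreasing, and $E\tilde v\le Ev\cdot EM$. By induction, $E\prod_iM_i(s_i,s_{i+1})\le\prod_iEM_i$ for outward $M_i$.

It remains to see that $M=J_z\hat u(z')$ is outward. For $g\ge2$ this follows from the monotonicity of $u$. For $g=1$ we have $M(+,-)=0$ and
\begin{equation}\label{eq:strict}
|M(+,+)-M(-,-)|\le w|w-1|\chi\,u(1)<w\,u(2)=M(-,+).\qedhere
\end{equation}
\end{proof}

Take $u_i=1$. Since $T_2\hat1\le\hat 1$, we get
\begin{equation}\label{eq:bounded}
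T^t1\le C^N\quad\text{for all }t\ge0,\text{ for $N$ particles on the line.}
\end{equation}
Opening the ring gives $\|K_N\|\le C^{n+N}$. Lemma \ref{lem:glue} with $\ell=n^2\to\infty$ then yields
\begin{equation}\label{eq:frozen}
F^\pm(\eps)=\lambda\qquad\text{for }\lambda\le\lambda_c,\ \eps\le0.
\end{equation}

\subsection{An approximate eigenfunction}\label{sec:trial}

Let $\lambda<\lambda_c$ and consider $N\ge4$ particles on the ring. Set $y_i=x_i-ia$, $\ell'=\ell-aN$, and
\[
\Delta=\prod_{i<j}\sin\frac{\pi(y_j-y_i)}{\ell'},\qquad h_i=\sum_{k\ne i,i+1}\frac\pi{\ell'}\cot\frac{\pi(y_i-y_k)}{\ell'},\qquad
\Psi=\Delta\prod_i\chi^{|\sigma_i|}e^{\kappa\sigma_ih_i}.
\]
The function $\Psi$ is positive, because $g_i-a\ge b>0$. We compare $W=\log(T\Psi/\Psi)$ with its non-interacting value
\[
W_0(N,\ell)=\sum_{j=1}^N\log\cos\frac{\pi(j-\frac{N+1}2)}{\ell}.
\]
An \emph{arc} is a set $I$ of cyclically consecutive gap indices with $2\le|I|\le N-1$, and $g_I=\sum_{j\in I}g_j$. The error will be measured by
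\[
\EE=\sum_{i:\,g_i=1}\ee_i,\qquad \ee_i=\sum_{I\ni i}g_I^{-2}+\Big(\sum_{I:\ i\text{ is an end of }I}g_I^{-1}\Big)^2 .
\]
At a contact $h_i^2\le C\ee_i$, and so $|\log(\Psi/\Delta)|\le C(\cc+\EE)$. By convexity, $g_I^{-2}\le4(|I|-1)^{-3}\sum_{j:\,j,j+1\in I}D_j^{-2}$. Together with $(\sum g_I^{-1})^2\le\sum|I|^{-1}\cdot\sum|I|g_I^{-2}$, this gives deterministic coefficients $\varpi_{ij}\ge0$ such that
\begin{equation}\label{eq:eD}
\ee_i\le\sum_j\varpi_{ij}D_j^{-2},\qquad\sum_j\varpi_{ij}\le C\log^2N.
\end{equation}

\begin{proposition}\label{prop:W}
In every state, $\ell'+a\cc\ge N$ and $|W-W_0(N,\ell'+a\cc)|\le C\EE$.
\end{proposition}

The proof is in Appendix \ref{app:W}. Let $Q$ be the Markov chain that, in the state $z$, chooses the steps $(s_i)$ with probability $2^{-N}\prod_iJ_{z_i}\,\Psi(z')/T\Psi(z)$. We always start it with all $\sigma_i=0$. For a trajectory $\gamma$ of duration $t\geq1$, with states $z(0),\dots,z(t)$,
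\begin{equation}\label{eq:doob}
Q(\gamma\mid\gamma_0)=w^{\cc(\gamma_0)}\,\omega(\gamma)\,\frac{\Psi(z(t))}{\Delta(\gamma_0)}\,\exp\Big(-\sum_{t'<t}W(z(t'))\Big).
\end{equation}

\subsection{Upper bound on the free energy}\label{sec:upper}

Let $\eps>0$ be small, let $n$ be even with $1\le\eps n\le2$, and let $\ell=n^6$. Let $N$ attain the maximum in the definition of $\Lambda$. If $N<n$, then $\log\Lambda\le Cn^2$, and Lemma \ref{lem:glue} already gives \eqref{eq:upper} below. So we assume $N\ge n$.

Let $f\ge0$ be a normalized top eigenvector of $K_N$. Then
\[
\mathbb P(\gamma)=\|K_N\|^{-1}f(\gamma_0)\,\bar w^{\cc(\gamma_0)+\cc(\gamma_n)}\omega(\gamma)\,f(\gamma_n)
\]
is a probability measure, under which both $\gamma_0$ and $\gamma_n$ have law $f^2$. The main a priori estimate says that contacts are as rare under $\mathbb P$ as they are for free fermions of density $n^{-1/2}$.

\begin{proposition}\label{prop:apriori}
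At every time $t\in[0,n]$ and for all $i,j$,
\[
\mathbb P(g_i=1)\le Cn^{-3/2},\qquad \mathbb E\big[\one_{g_i=1}D_j^{-2}\big]\le Cn^{-5/2}.
\]
\end{proposition}

The proof is in Appendix \ref{app:apriori}. By \eqref{eq:eD}, at every time $\mathbb E\,\cc\le CNn^{-3/2}$ and $\mathbb E\,\EE\le CNn^{-5/2}\log^2n$.

The relative entropy of $\mathbb P$ with respect to $f(\gamma_0)^2Q(\gamma\mid\gamma_0)$ is non-negative. We compute it with \eqref{eq:doob}. The terms $\log f$ and $\log\Delta$ at times $0$ and $n$ cancel in expectation, and we obtain
\[
\log\|K_N\|\le\sum_{t<n}\mathbb E\,W(z(t))+C\,\mathbb E\big[\cc(\gamma_0)+\cc(\gamma_n)+\EE(\gamma_n)\big].
\]
The sum of a non-negative unimodal function over a unit lattice is at most its integral plus its maximum. Hence $W_0(N,\tilde\ell)+\mu N\le\tilde\ell P_0(\mu)+\mu$ for all $\tilde\ell\ge N$ and $\mu\ge0$. With Proposition \ref{prop:W} we conclude that, for $0\le\mu\le2\eps$,
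\[
\frac1n\log\Lambda\le\ell P_0(\mu)+\mu+N\big[\eps-\mu-aP_0(\mu)+C\eps^{5/2}\log^2\eps\big].
\]
Choose $\mu$ so that the bracket vanishes. Since $P_a'=O(\sqrt\eps)$, Lemma \ref{lem:glue} gives
\begin{equation}\label{eq:upper}
F^+(\eps)\le\lambda+P_a(\eps)+C\eps^3\log^2\eps .
\end{equation}

\subsection{Lower bound on the free energy}\label{sec:lower}

Let $\mu$ be as in \eqref{eq:Pa}, and define $\nu\asymp\sqrt\eps$ by $\mu+\log\cos(\pi\nu/2)=0$. For small $\eta>0$ we now choose
\[
R=\nu^{-1+2\eta},\qquad n=2\lceil R^2\rceil,\qquad N=\lceil\nu^\eta R^3\rceil,\qquad\ell=\lceil aN+N/\nu\rceil .
\]
Put $W_*=W_0(N,N/\nu)$. We have $\partial_\ell W_0=O(\nu^3)$ in the relevant range, and $\ee_i\ge c\nu^2$. So Proposition \ref{prop:W} gives
\begin{equation}\label{eq:Wstar}
W=W_*+O(\EE+\nu^3),\qquad\text{where }n\nu^3\to0.
\end{equation}
The midpoint rule overestimates the integral of a concave function, so $W_*+\mu N\ge(N/\nu)P_0(\mu)$. Thus
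\begin{equation}\label{eq:mid}
W_*+\eps N\ge(\ell-1)P_a(\eps).
\end{equation}
Let $\Pi$ be the probability measure on ring configurations proportional to $\Delta^2$. The following is proved in Appendix \ref{app:static}.

\begin{proposition}\label{prop:static}
Fix $k\ge1$. For $\eps$ small, for distinct $i_1,\dots,i_k$ and all $t_1,\dots,t_k\ge1$,
\[
\Pi\big(g_{i_1}\le t_1,\dots,g_{i_k}\le t_k\big)\le C_k\prod_l(t_l/R)^3.
\]
\end{proposition}

Define $\cc^+$ and $\EE^+$ like $\cc$ and $\EE$, with the condition $g_i=1$ replaced by $g_i\le2$. A gap changes by at most one in a step, so $\cc(\gamma_{t+1})\le\cc^+(\gamma_t)$ and $\EE(\gamma_{t+1})\le C\EE^+(\gamma_t)$. Proposition \ref{prop:static} gives $\Pi(g_i^{-1})\le C/R$, and $\Pi(\one_{g_i\le2}\,g_j^{-2})\le CR^{-5}$ for $j\ne i$. With \eqref{eq:eD} and $k_0=\lceil2/\eta\rceil$, it follows that as $\eps\to0$,
\begin{equation}\label{eq:small}
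\Pi(\cc^+)\to0,\qquad n\,\Pi(\EE^+)\to0,\qquad n\,\Pi(\cc^+>k_0)\to0.
\end{equation}

Start $Q$ from $\Pi$. Let $\tau=0$ if $\gamma_0$ has a contact. Otherwise let $\tau$ be the first time $t$ at which $\cc(\gamma_t)>k_0$ or $\sum_{t'\le t}\EE(\gamma_{t'})>1$. Consider a trajectory $\gamma$ of duration $t\le n$ with $t<\tau$, and let $\bar\gamma$ be its time reversal. Since $\EE$ depends only on the positions, \eqref{eq:doob} and \eqref{eq:Wstar} give $\Pi(\gamma_0)Q(\gamma\mid\gamma_0)\le C\,\Pi(\gamma_t)Q(\bar\gamma\mid\gamma_t)$. Summing over $\gamma$,
\begin{equation}\label{eq:dom}
Q(\gamma_t=x,\ t<\tau)\le C\,\Pi(x),\qquad t\le n.
\end{equation}
By Markov's inequality, $Q(\tau\le n)\le\Pi(\cc)+Cn\,\Pi(\cc^+>k_0)+Cn\,\Pi(\EE^+)$. So \eqref{eq:small} and \eqref{eq:dom} show that, with probability $1-o(1)$, we have $\tau>n$ and $\gamma_n$ has no contact.

It remains to avoid the origin. Let $d_{jk}$ be the distance on the ring between particles $j$ and $k$. Given the current state, the mean of $s_j$ is $O(\sum_{k\ne j}d_{jk}^{-1})$. This is trivial if some $d_{jk}\le2$. Otherwise flipping $s_j$ leaves the $J$'s and the $\sigma'$'s unchanged, and it changes $\log\Psi(z')$ by at most that amount. By convexity, $\Pi(\sum_kd_{jk}^{-1})\le CR^{-1}\log N$. Hence, by \eqref{eq:dom} and Doob's inequality, the expected diameter of each path up to time $\min(\tau,n)$ is at most $C\sqrt n+CnR^{-1}\log N=o(\ell/N)$. By rotation invariance, the probability that some path comes within distance $1$ of the origin by then is $o(1)$.

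On configurations without contacts $\Psi=\Delta$. Therefore \eqref{eq:doob} and \eqref{eq:Wstar} give
\begin{equation}\label{eq:ray}
\|K_N^\circ\|\ge\frac{\langle\Delta,K_N^\circ\Delta\rangle}{\|\Delta\|^2}=Q\Big[e^{\sum_{t<n}W(z(t))}\,\one_{\gamma\text{ is counted by }K_N^\circ}\Big]\ge c\,e^{nW_*}.
\end{equation}
Since $n\ell\asymp\nu^{-6+11\eta}$, Lemma \ref{lem:glue} and \eqref{eq:mid} yield $F^-(\eps)\ge\lambda+P_a(\eps)-C\eps^{3-6\eta}$. As $\eta$ is arbitrary, this and \eqref{eq:upper} prove \eqref{eq:rod}.

\subsection{Conclusion of the proof}\label{sec:end}

The threshold is treated in Appendix \ref{app:crit}, where we prove the following.

\begin{proposition}\label{prop:crit}
If $\lambda=\lambda_c$, then $F^\pm(\eps)-\lambda\asymp\eps^{3/2}\sqrt{\log(1/\eps)}$ as $\eps\to0^+$.
\end{proposition}

\paragraph{Proof of (i)--(iii).} The finite-volume free energy is convex in $\varepsilon$. Hence, for every $\delta>0$,
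\begin{equation}\label{eq:convex}
\frac{F^-(\eps)-F^+(\eps-\delta)}\delta\le2\rho_{\varepsilon,\lambda}\le\frac{F^+(\eps+\delta)-F^-(\eps)}\delta .
\end{equation}
By \eqref{eq:Pa}, $P_a=P_0(\eps-aP_a)$. With $\xi=\frac{4\sqrt2}{3\pi}a\sqrt\eps$, iterating this equation and using \eqref{eq:P0} gives
\[
P_a(\eps)=\frac{4\sqrt2}{3\pi}\eps^{3/2}\Big(1-\frac32\xi+\frac{21}8\xi^2-\frac\eps{10}+O(\eps^{3/2})\Big).
\]
So \eqref{eq:rod} implies \eqref{eq:F}, and \eqref{eq:convex} with $\delta=\eps^{7/4}$ gives \eqref{eq:rho}. Item (iii) follows from Proposition \ref{prop:crit}, \eqref{eq:frozen} and \eqref{eq:convex} with $\delta=\eps$. Item (i) follows from \eqref{eq:frozen} and \eqref{eq:convex} with $\delta\to0$, because $F^+(\delta)-\lambda=o(\delta)$.

\paragraph{Proof of (iv).} Let $w_c<w<2$, so that $\vartheta<1$. Take $u(g)=e^{-\alpha g}$ with $\alpha>0$ and $e^{-\alpha}>\vartheta$. By \eqref{eq:T2}, $T_2\hat u\ge e^c\hat u$. Hence the trajectories of two particles that start at distance $2$ and run for a time $n-2$ have total weight at least $ce^{cn}$. Append two moves that separate the particles. There are at most $(n+1)^2$ final configurations. So for $\ell=4n$ and $n$ large, some entry of $K_2^\circ$ exceeds $1$. Since $K_2^\circ$ increases with $w$, the same is true for every $w>w_c$. By Lemma \ref{lem:glue}, $F^-(\eps)>\lambda$ for some $\eps<0$.

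Now let $w\ge(1+\sqrt5)/2$ and $\varepsilon=\log2$, so that each step has weight $w^{-2}$. The total weight of the moves out of a state factorizes over the maximal blocks of adjacent particles. In a block of $k$ particles, the lowest $p$ arrived by an up step and the others by a down step, for some $p$. In the next move the lowest $j$ go down and the others go up, for some $j\in\{0,\dots,k\}$. This makes $(|j-p|-1)_+$ contacts persistent. As $1/(w-1)\le w$, the block contributes
\[
w^{-2k}\,w^{k-1}\sum_{j=0}^kw^{(|j-p|-1)_+}\le w^{-k-1}\Big(1+\frac{w^k-1}{w-1}\Big)\le1.
\]
So $e^{\eps nN}\|K_N\|\le C^{n+N}$, and $F_{\log2,\lambda}=\lambda$ as in \eqref{eq:frozen}. Since $0\le\partial_\varepsilon F_{\varepsilon,\lambda,L,m}\le1$, we get $F_{\varepsilon,\lambda}\le\lambda+(\varepsilon-\log2)_+$. The matchings made of $A$ dimers only and of $B$ dimers only give the reverse inequality. \qed

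\appendix

\section{Proof of Proposition \ref{prop:W}}\label{app:W}

Given real gaps $r=(r_i)$ with sum $|r|$, and corresponding positions $y_i$, put
\[
f_{jk}(r)=\sin\frac{\pi(y_k-y_j+(s_k-s_j)/2)}{|r|}\Big/\sin\frac{\pi(y_k-y_j)}{|r|}.
\]
The product of sines is proportional to the determinant $\det\big[e^{2\pi i(j-\frac{N+1}2)y_k/|r|}\big]_{j,k}$. Multilinearity therefore gives the identity
\begin{equation}\label{eq:vdm}
E\prod_{j<k}f_{jk}(r)=e^{W_0(N,|r|)}\qquad\text{whenever }|r|\ge N.
\end{equation}
Let $r_i=g_i-a$. Let $\tilde r_i=1$ at the contacts and $\tilde r_i=r_i>1$ elsewhere, so that $|\tilde r|=\ell'+a\cc\ge N$. We compare $T\Psi/\Psi$ with \eqref{eq:vdm} at $\tilde r$. Only allowed steps contribute to either expression. For such steps, the real gaps before and after the move are comparable to the $g_i$, on the whole segment between $r$ and $\tilde r$.

Let $\delta_i=(s_{i+1}-s_i)/2$, and let $\Gamma(r)$ be the product of the $f_{jk}(r)$ over the pairs that are not contacts. At a contact, $f_{i,i+1}(r)=(1+\delta_i/b)e^{O(\ell^{-2})}$, and a move changes $h_i$ by $O(\ee_i)$. Since $\ell^{-2}\le\ee_i$,
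\begin{equation}\label{eq:A1}
\frac{T\Psi}\Psi=e^{O(\EE)}\,E\Big[\Gamma(r)\prod_{i:\,g_i=1}M_{z_i}e^{\kappa(\sigma_i'-\sigma_i)h_i}\Big].
\end{equation}

{\it Step 1: each factor of the last product can be replaced by $1+\delta_i$, at a total cost $e^{O(\EE)}$.} If the contact $i$ is adjacent to another contact, then $\ee_i\ge1/4$. The ratio of the two factors is then $e^{O(1+|h_i|)}=e^{O(\ee_i)}$ for all allowed steps.

Call the other contacts isolated. If $i$ is isolated, $j\in\{i,i+1\}$ and $k\notin\{i,i+1\}$, then
\[
\log f_{jk}(r)=\frac{s_j-s_k}2\,\frac\pi{\ell'}\cot\frac{\pi(y_j-y_k)}{\ell'}+O(d_{jk}^{-2}),
\]
and the sum of $d_{jk}^{-2}$ over these $k$ is $O(\ee_i)$. Hence
\[
\Gamma(r)=e^{O(\EE)}\,\Gamma_0\prod_{i\text{ isolated}}e^{\sigma_i'h_i},
\]
where $\Gamma_0>0$ does not depend on the steps of the isolated pairs. The averages over these pairs now factorize. By \eqref{eq:corr} and Hoeffding's lemma, both
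\[
E\big[M_{z_i}e^{((1+\kappa)\sigma_i'-\kappa\sigma_i)h_i}\big]\qquad\text{and}\qquad E\big[(1+\delta_i)e^{\sigma_i'h_i}\big]
\]
lie between $1$ and $e^{Ch_i^2}$. We replace the first by the second and restore $\Gamma(r)$.

{\it Step 2: $\Gamma(r)=e^{O(\EE)}\Gamma(\tilde r)$ for all allowed steps.} Consider a contact $i$ and a pair $\{j,k\}$ appearing in $\Gamma$. Let $I$ be the arc joining $j$ to $k$ through the gap $i$, and let $u$ be the real length of the complementary part of the ring. Varying $r_i$ changes $l=|r|$ and leaves $u$ fixed. With $\zeta=\pi u/l$,
\[
\Big|\partial_l\partial_u\log\sin\frac{\pi u}l\Big|=\frac\pi{l^2}\Big|\frac\zeta{\sin^2\zeta}-\cot\zeta\Big|\le\frac C{(l-u)^2}.
\]
Thus $|\partial_{r_i}\log f_{jk}|\le Cg_I^{-2}$, and so $|\partial_{r_i}\log\Gamma|\le C\ee_i$. We integrate this from $r$ to $\tilde r$.

Finally, $1+\delta_i=f_{i,i+1}(\tilde r)e^{O(\ell^{-2})}$ at a contact. So \eqref{eq:A1} equals $e^{O(\EE)}$ times \eqref{eq:vdm} at $\tilde r$. \qed

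\section{Proof of Proposition \ref{prop:apriori}}\label{app:apriori}

The idea is to detach from the system the few paths involved in a contact, as in Ruelle's bounds for classical gases \cite{Ru}. Over a time $n\asymp1/\eps$ this costs a bounded factor per path. We first need estimates for finitely many particles on the line.

\subsection{Three-body factors}

Let $\lambda\le\lambda_c$. For a function $U$ of two consecutive gaps $z=(z_1,z_2)$, set
\[
\PP U(z)=E\big[M_{z_1}(s_1,s_2)M_{z_2}(s_2,s_3)U(z')\big].
\]
Then $\PP1=1-\xi_1\xi_2$, where $\xi_1=E[s_2M_{z_1}]\ge0$ and $\xi_2=-E[s_2M_{z_2}]\ge0$. By \eqref{eq:strict}, $\xi_l\ge c$ if $g_l=1$.

Call $U>0$ \emph{tame} if it has the following three properties, where $\delta_0$ is a small constant. First, $|U(z')-U(z)|\le\delta_0U(z)$ for all allowed moves. Second, $U(z')$ is non-decreasing in $s_3$ when $g_2\ge2$. Third, $U(z')$ is non-increasing in $s_1$ when $g_1\ge2$.

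\begin{lemma}\label{lem:tame}
In Lemma \ref{lem:neg}, any number of disjoint pairs of consecutive factors may be replaced by $\phi(z_j)\phi(z_{j+1})U(z_j,z_{j+1})$ with $U$ tame. The corresponding factors on the right become $\phi(z_j)\phi(z_{j+1})\PP U(z_j,z_{j+1})$.
\end{lemma}

\begin{proof}
We check that $M(s_1,s_3)=E_{s_2}[M_{z_1}M_{z_2}U(z')]/U(z)$ is outward. Two of the three conditions say that $v_2(s_3)=E_{s_1}[v(s_1)M(s_1,s_3)]$ is non-decreasing for $v=1$ and for $v=\one_{s_1=+}$. If $g_2\ge2$, the integrand is non-decreasing in $s_3$.

Let $g_2=1$, and suppose first that $U$ is constant. The function $v_1=E_{s_1}[vM_{z_1}]$ is non-decreasing, with $v_1(+)\ge c$. Then
\[
2\big(v_2(+)-v_2(-)\big)=\big(v_1(+)-v_1(-)\big)M_{z_2}(+,+)+4v_1(-)E[s_3M_{z_2}]\ge c
\]
by \eqref{eq:strict}. A tame $U$ changes this by $O(\delta_0)$. The remaining condition $E[s_1M]\le0$ is the mirror image of $E[s_3M]\ge0$.
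\end{proof}

\subsection{Survival estimates}

In the rest of this appendix $\lambda<\lambda_c$.

\begin{lemma}\label{lem:surv}
Consider $k$ particles on the line, and let $n$ be larger than a constant independent of $k$.
\begin{enumerate}
\item[(a)] Fix the initial configuration and a set $I$ of gaps. The trajectories of duration $3n$ in which every gap of $I$ has a contact during $[0,2n]$ have total weight at most $C^kn^{-|I|/2}$.
\item[(b)] $T^n1\le C^k\prod_{l\in I}(g_l/\sqrt n)$ for every set $I$ of gaps.
\item[(c)] $T^n1\le C^kn^{-3/2}g_jg_{j+1}D_j$ for every $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\alpha=n^{-1/2}$ and
\[
u_t(g)=1-\cosh(\alpha/2)^{-2(t-2n)_+}\,e^{-\alpha(g+b)},\qquad0\le t\le3n.
\]
We claim that $T_2\hat u_{t+1}\le\hat u_t$. For $g\ge2$ this is immediate from \eqref{eq:T2}. For $g=1$, concavity gives $u_{t+1}(2)/u_{t+1}(1)\le\frac{b+2}{b+1}<\frac{b+1}b=\vartheta$. Thus $T_2\hat u_{t+1}\le\hat u_{t+1}-c\alpha$, while $\hat u_{t+1}\le\hat u_t+C\alpha^2$. This proves the claim. Note also that $u_{3n}\ge c$, and that $u_t(g)\le\alpha(g+b)$ for $t\le2n$.

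For (b), assign $\hat u_t$ to the gaps in $I$ and $\hat1$ to the others, and apply Lemma \ref{lem:neg} at each time in $[2n,3n)$.

For (a), assign to a gap in $I$ the function $\alpha(1+b)\hat1$ before its first contact, and $\hat u_t$ from that time on. A switch at a time $t\le2n$ does not increase the value of the function. Discard the trajectories in which some gap of $I$ has not switched by time $2n$. By Lemma \ref{lem:neg}, the weighted sum over trajectories of the product of the assigned functions is non-increasing in time. Comparing times $0$ and $3n$ gives (a).

For (c), write $z_1,z_2$ for $z_j,z_{j+1}$, and let $r_l=g_l-a$. For a large constant $H$, the function
\[
G=H+g_1+g_2+\kappa(\sigma_2-\sigma_1)
\]
is tame. We show that $\PP G\le G$, starting from $\PP G-G=-\xi_1\xi_2G+E[M_{z_1}M_{z_2}(G'-G)]$, where $G'=G(z')$.
\begin{itemize}
\item If $g_1,g_2\ge2$, then $M_{z_l}=1+(s_{l+1}-s_l)/(2r_l)$, and $\PP G-G=(r_1+r_2-G)/(4r_1r_2)$.
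\item If $g_1=1<g_2$, then $s_1=2\sigma_1'-s_2$, so \eqref{eq:corr} gives $E[M_{z_1}(G'-G)]=\xi_1/2$. Hence $\PP G-G=-\xi_1(G-r_2)/(2r_2)+O(1/r_2)$. The case $g_2=1<g_1$ is the mirror image.
\item If $g_1=g_2=1$, then $\PP G-G\le-cG+O(1)$.
\end{itemize}
The error terms do not depend on $H$, so all three expressions are negative for $H$ large.

The function $U=1-e^{-\alpha G}$ is tame as well, being an increasing concave function of $G$ that vanishes at $0$. The move $(-,+,+)$ has weight at least $c$ and increases $G$ by at least $1-3|\kappa|$. Taylor's formula, together with $\PP1\le1$ and $\PP G\le G$, therefore gives $\PP U\le U-c\alpha^2(1-U)$.

Let $\Phi=\phi(z_j)\phi(z_{j+1})\prod_{l\ne j,j+1}\hat1(z_l)$. By Lemmas \ref{lem:neg} and \ref{lem:tame}, $T\Phi\le\Phi$ and $T(\Phi U)\le\Phi U-c\alpha^2\Phi(1-U)$. Hence
\[
nT^n\Phi\le\sum_{t<n}T^t(\Phi U)+\sum_{t<n}T^t(\Phi(1-U))\le(n+C\alpha^{-2})\Phi U\le Cn\,\alpha\,\Phi G.
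\]
By (b), $T^n1\le C^k\Phi/n$. So $T^{2n}1\le C^kn^{-3/2}\Phi G$, which with \eqref{eq:bounded} gives (c).
\end{proof}

\subsection{Operator norms}

Let $\KK_t(g,g')$ be the total weight of the trajectories of duration $t$, modulo translations, that take $k$ particles on the line from the gaps $g$ to the gaps $g'$. This kernel is symmetric, and $\|\KK_t\|\le C^k$ by \eqref{eq:bounded}. Entrywise, $C^{-k}\KK_t\KK_{t'}\le\KK_{t+t'}\le C^k\KK_t\KK_{t'}$.

\begin{lemma}\label{lem:norm}
Let $n$ be large.
\begin{enumerate}
\item[(a)] Let $v=\one_{g_i=1}$ and $d=1$, or let $v=\one_{g_i=1}/D_j$ and $d=3$. Then $\|\KK_nv\|^2\le C^kn^{-1-d/2}$, where $v$ acts by multiplication.
\item[(b)] The part of $\KK_{3n}$ in which at least $p$ gaps have a contact at some time has norm at most $C^kn^{-p/4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $d=1$, let $\varphi=g_i$. If $d=3$, let $\varphi=g_jg_{j+1}D_j$ when $i\in\{j,j+1\}$, and $\varphi=g_ig_jg_{j+1}$ otherwise. In all cases $v^2\varphi\le\one_{g_i=1}$, and $T^n1\le C^kn^{-d/2}\varphi$ by Lemma \ref{lem:surv}.

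Since $\vartheta>1$, we have $T_2\hat1\le(1-c\one_{g=1})\hat1$. By Lemma \ref{lem:neg} and telescoping, $\sum_{t\ge0}T^t\one_{g_i=1}\le C^k$. So the symmetric kernel $\mathcal B=\sum_{n/2\le t\le n}v\KK_{2t}v$ satisfies
\[
\mathcal B(v\varphi)\le C^kv\,T^n\sum_{t\ge0}T^t\one_{g_i=1}\le C^kn^{-d/2}\,v\varphi .
\]
Schur's test gives $\|\mathcal B\|\le C^kn^{-d/2}$. For $f\ge0$ and $n/2\le t\le n$, we have $\|\KK_nvf\|^2\le C^k\|\KK_tvf\|^2\le C^k\langle f,v\KK_{2t}vf\rangle$. Averaging over $t$ proves (a).

(b) There are disjoint sets $I_1,I_2$, with $|I_1|+|I_2|=p$, of gaps having a contact during $[0,2n]$ and during $[n,3n]$, respectively. They can be chosen in at most $3^k$ ways. For each choice, Lemma \ref{lem:surv}(a) and time reversal bound the row sums by $C^kn^{-|I_1|/2}$ and the column sums by $C^kn^{-|I_2|/2}$. The norm is at most the geometric mean of these two bounds.
\end{proof}

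\subsection{Removing particles}

Let $v$ and $d$ be as in Lemma \ref{lem:norm}(a), with $j=i$ if $d=1$. Since $f$ is an eigenvector, $\mathbb P$ is the law of the middle third of a trajectory on $[-n,2n]$, weighted by its contribution to $\langle f,K_N^3f\rangle/\|K_N\|^3$.

Join the particles $l$ and $l+1$ if $l\in\{i,j,j+1\}$, or if they have a contact during $[-n,2n]$. Let $S$ be the union of the connected components of $i$ and $j$, and let $k=|S|$. For given $k$ there are at most $k^3$ possibilities for $S$.

If $k<N$, no particle of $S$ ever has a contact with a particle outside $S$. So the weight factorizes into that of $N-k$ particles on the ring and that of $k$ particles on the line. If $k=N$, we open the ring at a gap outside $\{i,j,j+1\}$. This costs $C^n\le C^k$, because $N\ge n$. In both cases, at least $k-6$ of the $k-1$ gaps of the system on the line have a contact at some time.

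Now drop the constraint that the two subsystems avoid each other. Extend $f$ by zero to the product of their configuration spaces. This gives
\[
\mathbb E\,v(\gamma_t)^2\le\sum_{S}C^k\,\frac{\|K_{N-k}\|^3}{\|K_N\|^3}\,\|\mathcal A_S\|.
\]
Here $\mathcal A_S$ is the part of $\KK_{3n}$ in which at least $k-6$ gaps have a contact, with the factor $v^2$ inserted after $n+t$ steps. We have used that the norm of a non-negative translation-invariant kernel is at most that of its quotient on the gaps.

By the choice of $N$, $\|K_{N-k}\|\le e^{\eps nk}\|K_N\|\le e^{2k}\|K_N\|$. By Lemma \ref{lem:norm},
\[
\|\mathcal A_S\|\le C^k\|\KK_{n+t}v\|\,\|\KK_{2n-t}v\|\le C^kn^{-1-d/2}\qquad\text{and}\qquad\|\mathcal A_S\|\le C^kn^{-(k-6)/4}.
\]
Use the first bound for $k<16$ and the second for $k\ge16$. For large $n$ the sum is at most $Cn^{-1-d/2}$. \qed

\section{Proof of Proposition \ref{prop:static}}\label{app:static}

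Regard $\Delta^2$ as a weight on $x\in\mathbb Z^N$, equal to zero unless all the gaps, including $x_1+\ell-x_N$, are at least $1$. Its logarithm is a sum of concave functions of the differences $x_j-x_i$. Hence $\Delta^2(x)\Delta^2(x')\le\Delta^2(x\vee x')\Delta^2(x\wedge x')$. By the theorem of Ahlswede and Daykin \cite{AD}, the total weights $|\cdot|$ of any two sets then satisfy
\begin{equation}\label{eq:AD}
|X|\,|Y|\le|X\vee Y|\,|X\wedge Y|,
\end{equation}
where $X\vee Y=\{x\vee x':x\in X,\,x'\in Y\}$, and similarly for $\wedge$.

Take $X=\{x_1=0,\,x_2=g+1\}$ and $Y=\{x_1=1,\,x_2=g\}$. By translation invariance, \eqref{eq:AD} shows that the law of a gap is log-concave, a known feature of convex gradient models \cite{Sh}. Its mean is $\ell/N$. Suppose that a value $g\le\ell/2N$ has probability $\delta$. Then the probabilities fall below $\delta/2$ within distance $3/\delta$ to the right of $g$, and they decay exponentially on that scale afterwards. So $\ell/N\le g+C/\delta$, that is, $\delta\le C\nu$. We conclude that $\Pi(g_1\le t)\le Ct\nu$.

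Next take $X=\{x_j=0,\ x_1\ge-t,\ x_{j+1}\le t\}$ and $Y=\{x_j=0\}$. Then \eqref{eq:AD} gives
\[
\Pi(x_{j+1}-x_1\le t)\le\Pi(x_j-x_1\le t)\,\Pi(g_j\le t).
\]
By induction, $\Pi(g_1+\dots+g_p\le t)\le(Ct\nu)^p$.

Let $\bar R=\nu^{-1+\eta}$, which is much larger than $R\log N$. For $0\le j\le k$, let $\mathcal R_j$ be the event that among any $p$ consecutive gaps there is one of size at least $\bar R-2jR$. Then $\Pi(\mathcal R_0^c)\le N(Cp\nu^\eta)^p\le R^{-3k}$ if $p=p(k,\eta)$ is large and $\eps$ is small. We may assume that all $t_l\le R$.

Take a configuration in $\mathcal R_j$, $j<k$, with $g_i\le t\le R$. Let $i'$ be the first index after $i$ with $g_{i'}\ge\bar R/2$. For an integer $u\in[R,2R]$, shift the particles $i+1,\dots,i'$ upwards by $u$; there are at most $p$ of them. The new configuration lies in $\mathcal R_{j+1}$, and only the gaps $i$ and $i'$ have changed.

The factor of $\Delta$ belonging to the pair $\{i,i+1\}$ is multiplied by at least $cR/t$. Any other affected pair is joined through the gap $i'$ by a set $I$ of consecutive gaps, of $y$-length $r_I\ge c_k\bar R|I|$. By concavity of the sine, its factor is multiplied by at least $1-u/r_I$. The product of these numbers is at least $\exp(-C_kR\log N/\bar R)\ge1/2$. So $\Delta^2$ is multiplied by at least $c(R/t)^2$.

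There are at least $R-1$ values of $u$, and each new configuration arises in at most $pt$ ways. Hence removing the condition $g_i\le t$, while passing from $\mathcal R_j$ to $\mathcal R_{j+1}$, increases the probability by a factor at least $c_k(R/t)^3$. The remaining conditions $g_{i_l}\le t_l$ are preserved. Removing the $k$ conditions in turn proves the proposition. \qed

\section{Proof of Proposition \ref{prop:crit}}\label{app:crit}

Let $\lambda=\lambda_c$. Now $M_z=1$ for $g\ge2$. So $\PP1=1$, except at the \emph{corner} $g_1=g_2=1$, where $\PP1\le1-c$. Thus $\PP$ describes a walk in a quadrant that is killed at the corner. We study it by Lyapunov functions, in the manner of \cite{FMM}. Put $D=g_1+g_2$ and
\[
X=g_1-1+\kappa\sigma_2/2,\qquad Y=g_2-1-\kappa\sigma_1/2,\qquad q(X,Y)=X^2+XY+Y^2.
\]
In the \emph{bulk} $g_1,g_2\ge2$, the increments of $(X,Y)$ are centred, and their second moments correspond to the operator $\mathcal L=\frac14(\partial_X^2-\partial_X\partial_Y+\partial_Y^2)$. On the \emph{side} $g_1=1<g_2$ we have $X=0$. There, by \eqref{eq:corr}, the mean increment is $\frac18M_{z_1}(-,+)\cdot(2,-1)$. The other side is symmetric. For any smooth $\psi$,
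\begin{equation}\label{eq:radial}
\mathcal L\,\psi(q)=\tfrac34\,(q\psi')'(q),\qquad(2\partial_X-\partial_Y)\,\psi(q)=3X\psi'(q).
\end{equation}

\subsection{Upper bound}

We construct, for every large $R$, a tame function $U$ such that
\begin{equation}\label{eq:U}
1\le U\le C\log R,\qquad \PP U\le U-\tfrac12R^{-2}\one_{D\le R/3}.
\end{equation}
The large constants $H_1,\dots,H_4$ below are chosen in this order, independently of $R$.

Let $\bar q=q(X-H_1,Y-H_1)$ and $\psi(q)=\log q-q^{-1/4}-q/R^2$. Suppose that $H_2\le\bar q\le R^2/4$. By \eqref{eq:radial} and Taylor's formula, the mean increment of $\psi(\bar q)$ in the bulk is $-\frac34R^{-2}-\frac3{64}\bar q^{-5/4}+O(\bar q^{-3/2})$. On the sides it is at most $(C-cH_1)/\bar q$. Both are at most $-\frac12R^{-2}$.

Let $U_0$ be $\psi$ evaluated at the point of $[H_2,R^2/4]$ closest to $\bar q$. It has bounded increments. It is non-decreasing in $X$ and $Y$, because for $X,Y\ge-1$ both partial derivatives of $\bar q$ are positive wherever $\bar q\ge H_2$. Since $\psi$ increases on $(0,R^2]$, the function $U_0$ satisfies the second inequality of \eqref{eq:U} outside the finite set $\{\bar q<2H_2\}$.

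Away from the corner, $D$ decreases by one with probability at least $c$. So there is a constant $\alpha$ such that $\PP e^{-\alpha D}\ge2e^{-\alpha D}$ there. Take
\[
U=H_4+U_0-H_3e^{-\alpha D}.
\]
For $H_3$ large, the second inequality of \eqref{eq:U} holds everywhere except possibly at the corner. For $H_4$ large it also holds at the corner, since $\PP1\le1-c$ there, and $U$ is tame.

Open the ring and apply Lemma \ref{lem:tame} to $\prod_l\hat1(z_l)\prod_jU(z_{2j-1},z_{2j})$. The gaps add up to at most $\ell$. So at every time, at least $N/2-1-3\ell/R$ of the pairs of gaps have $D\le R/3$. Bounding row sums, we get
\[
\log\|K_N\|\le Cn+N\log(C\log R)-\frac{c_0\,n}{R^2\log R}\Big(\frac N2-1-\frac{3\ell}R\Big)
\]
with a constant $c_0>0$. Define $R$ by $c_0/(R^2\log R)=4\eps$, and take $n$ with $\eps n\ge\log(C\log R)$. Then $\log\Lambda\le Cn+12\eps n\ell/R$. Letting $\ell\to\infty$ in Lemma \ref{lem:glue} gives
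\[
F^+(\eps)-\lambda\le12\eps/R\le C\eps^{3/2}\sqrt{\log(1/\eps)}.
\]

\subsection{Lower bound}

Let $\nu$ be small, let $\delta>0$ be a small constant, and put
\[
N=\lceil\log(1/\nu)\rceil,\qquad\ell=\lceil N/\nu\rceil,\qquad n=2\lceil\delta\nu^{-2}\rceil.
\]
We follow Section \ref{sec:lower} with $\Delta=1$ and $\Psi=\prod_i\chi^{|\sigma_i|}$, so that $\Pi$ is uniform. Let $\tau=0$ if $\gamma_0$ has a contact, which has probability $O(N\nu)$. Otherwise let $\tau$ be the first time at which there are two adjacent contacts. Before $\tau$ we have $W=0$. Isolated particles and pairs in contact then move independently, the pairs according to $M_z$.

Time reversal, as in \eqref{eq:dom}, now gives $Q(\gamma_t=x,\,t<\tau)\le C^{\cc(x)}\Pi(x)$. Under $\Pi$, any $k<N$ given gaps take prescribed values with probability at most $\binom{\ell-k-1}{N-k-1}/\binom{\ell-1}{N-1}\le\nu^k$. Expand $C^{\cc}$ over the sets of contacts and use $N\nu\le1$. We find that for $k\le3$ and prescribed values of size $O(\nu^{-1/2})$,
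\begin{equation}\label{eq:unif}
Q\big(\text{$k$ given gaps take the prescribed values at time $t$},\ t<\tau\big)\le C\nu^k.
\end{equation}

Let $\zeta\ge0$ be smooth, equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac12,\infty)$. Let $\psi_i\ge0$ be the function
\[
\psi(q)=\frac{\zeta(\nu q)}{N}\,\log\frac1{\nu(1+q)}
\]
evaluated at the gaps $i,i+1$. It is at least $1/2$ at the corner. By \eqref{eq:radial} and Taylor's formula, its mean increment before $\tau$ vanishes if $D_i>C\nu^{-1/2}$, and is otherwise at most
\[
\frac CN\times\begin{cases}D_i^{-1}&\text{if }g_{i-1}=1\text{ or }g_{i+2}=1,\\ D_i^{-3}+\nu&\text{otherwise, in the bulk},\\ D_i^{-2}&\text{otherwise, on the sides}.\end{cases}
\]
Summing against \eqref{eq:unif}, with $k=3$ in the first case and $k=2$ in the others, gives at most $C\nu^2/N$ per step. Also $\Pi(\psi_i)\le C\nu$. Evaluating $\sum_i\psi_i$ at time $\min(\tau,n)$, we obtain
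\[
Q(\tau\le n)\le CN\nu+Cn\nu^2\le C\delta+o(1).
\]

A particle has zero drift unless it is in a contact. By \eqref{eq:unif}, the expected diameter of its path up to time $\min(\tau,n)$ is at most $C\sqrt n+Cn\nu\le C\sqrt\delta/\nu$. So the origin is approached by then with probability at most $C\sqrt\delta$. The probability that $\tau>n$ and $\gamma_n$ has a contact is $O(N\nu)$. For $\delta$ and $\nu$ small, the identity in \eqref{eq:ray} therefore gives $\|K_N^\circ\|\ge1/2$. By Lemma \ref{lem:glue},
\[
F^-(\eps)-\lambda\ge\frac N\ell\Big(\eps-\frac{C\nu^2}{\log(1/\nu)}\Big).
\]
The choice $\nu=c\sqrt{\eps\log(1/\eps)}$, with $c$ small, gives $F^-(\eps)-\lambda\ge c'\eps^{3/2}\sqrt{\log(1/\eps)}$. \qed

\end{document}
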